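\documentclass[aps,pra,amsmath,amssymb]{revtex4-1}

\begin{document}

\title{Effect of the short-range interaction on all partial waves in low-energy collisions of dipoles of any strength}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how a short-range interaction (SRI) changes the low-energy scattering of two polarized dipoles. We do not assume that the dipole-dipole interaction (DDI) is weak, and we do not truncate the partial waves. In a symmetry sector with lowest partial wave $\ell$, the SRI enters the amplitude between the waves $l$ and $l'$ at order $k^{\ell+(l+l')/2}$ in the momentum $k$, instead of the Wigner order $k^{l+l'}$. The leading terms for all $l$ and $l'$ are fixed by one amplitude and a set of universal coefficients, which have a closed form in the sectors containing the $p$ wave. For $\ell\geq1$ we also derive the amplitude across a resonance, with an error that vanishes uniformly as $k\to0$. Finally, we show that for $l+l'\geq4$ the first-order Born approximation is exact at zero energy for every lossless SRI. These results extend the distorted-wave calculation of Zhang and Jie and correct two of its predictions.
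\end{abstract}

\maketitle

\section{Introduction}

Magnetic atoms and polar molecules interact through a long-range dipole-dipole interaction (DDI) and a short-range interaction (SRI). The SRI is often poorly known, and it can produce resonances and losses. Theories of dipolar gases usually keep it only in the $s$ wave and treat the other partial waves in the first-order Born approximation (FBA) \cite{YiYou,Bohn}. Zhang and Jie \cite{ZJ} tested this practice with the distorted-wave Born approximation (DWBA), which is of first order in the dipolar length $a_d$. For fermions they obtained the $p$-wave amplitude
\begin{equation}
F_{1,1}^{(m)}\approx-vk^2+\lambda_ma_d\left(1+\frac{v^2k^2}{r_a^4}\right).\label{zj}
\end{equation}
Here $k$ is the relative momentum, $v$ is the scattering volume of the SRI, $r_a$ is a length set by the SRI, $\lambda_0=2/5$ and $\lambda_{\pm1}=-1/5$. They concluded that the FBA fails for $|v|\gg r_a^4/a_d$ and $k\sim r_a^2/|v|$. For bosons they predicted that a $d$-wave resonance changes the $d$-wave amplitude even at zero energy.

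Several other works treat parts of this problem. The first terms of the threshold expansion are known from charge-quadrupole scattering, where the potential has the same form \cite{OMalley,Fabrikant}, and were recently applied to dipoles \cite{Dizer}. Resonances have been studied numerically \cite{DebYou,Kanjilal,WG}. From such calculations Wang and Greene \cite{WG} proposed that nonuniversal terms in the phase shifts start at order $k^{2\ell+1}$, and at this order only in the lowest allowed wave $\ell$. Crubellier \emph{et al.} \cite{Crubellier} defined a scattering volume in the presence of the DDI. For a weak DDI, Ahmed-Braun \emph{et al.} \cite{AB} multiplied the resonant $p$-wave $S$ matrix by a dipolar phase factor. Gao \cite{Gao} formulated a quantum-defect theory for anisotropic interactions. Du, Qi and Zhang \cite{Du} constructed series solutions for a finite number of partial waves, with indices that are found numerically. To our knowledge, these works give neither the dependence of a general partial wave on the SRI nor an error bound that holds through a resonance.

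We obtain both, for any $a_d$. Our main result is a threshold law for the SRI-induced part of every partial-wave amplitude. It proves the proposal of Wang and Greene, and it gives the exponent and the coefficient for all higher waves. We also replace Eq.~(\ref{zj}) by an expression that remains valid at the resonance peak. Lastly, we determine which amplitudes can differ from the FBA at zero energy.

Section II defines the model and the amplitudes. Section III states the threshold law. Section IV treats resonances and compares the result with Eq.~(\ref{zj}), and Sec.~V treats the zero-energy limit. We conclude in Sec.~VI. The proofs are given in the appendixes.

\section{Exact scattering amplitude}

\subsection{Model}

We set $2\mu=\hbar=1$, where $\mu$ is the reduced mass. Outside a core, the potential is $V_d+V_{\rm sr}(r)$, with
\begin{equation}
V_d=2a_d\frac{1-3\cos^2\theta}{r^3}.
\end{equation}
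The tail $V_{\rm sr}$ is real, smooth, isotropic and $O(r^{-4})$. This includes van der Waals and fast-decaying potentials. We choose a radius $\rho$ outside the core such that
\begin{equation}
\int_\rho^\infty\left(\frac{4|a_d|}{r^2}+r|V_{\rm sr}|\right)dr\leq\frac13\label{rho}
\end{equation}
for all $a_d$ in the range considered. Such a radius always exists, so Eq.~(\ref{rho}) does not restrict the strength of the DDI. We take $\rho$ as the unit of length, assume $k<1/3$, and write $\Lambda=\ln(1/k)$. The letter $C$ denotes constants independent of $k$.

Let $V=V_d+V_{\rm sr}$ for $r>1$ and $V=0$ for $r<1$. To include Feshbach resonances, we add any finite number $N$ of closed-channel states. The Hamiltonian is
\begin{equation}
H=H_0+U,
\end{equation}
where $H_0=-\nabla^2+V$ in the open channel and $H_0=1$ on the closed-channel states. The operator $U$ acts on the inner space, which consists of the region $r<1$ and the closed-channel states. It contains the SRI and the regularized DDI for $r<1$, as well as the closed-channel energies and couplings.

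We allow any bounded $U$ that conserves parity and the angular momentum $m$ along $z$, is reciprocal ($U^T=U$ in the basis below), and has ${\rm Im}\,U\leq0$. It may be nonlocal and arbitrarily strong. A nonzero ${\rm Im}\,U$ describes short-range loss.

\subsection{Partial-wave expansion}

We fix $m$ and the parity. The allowed waves in this sector are
\begin{equation}
l=\ell+2n,\qquad n=0,1,2,\dots,
\end{equation}
where $\ell=|m|$ or $|m|+1$. Similarly, $l'=\ell+2n'$. We write wave functions as $\sum_lu_l(r)e_l/r$ with $e_l=i^lY_l^m$. The product $(u,\tilde u)$ is the scalar product without complex conjugation. In this basis $V_d=-a_dD/r^3$, where $D$ is symmetric and tridiagonal:
\begin{equation}
D_{l,l}=\frac{4[l(l+1)-3m^2]}{(2l-1)(2l+3)},\qquad
D_{l,l+2}=-\frac{6}{2l+3}\sqrt{\frac{[(l+1)^2-m^2][(l+2)^2-m^2]}{(2l+1)(2l+5)}}.\label{D}
\end{equation}

As in Ref.~\cite{ZJ}, the scattering amplitude is $4\pi\sum F_{l,l'}^{(m)}Y_{l'}^m(\hat{\bf k}_f)Y_l^m(\hat{\bf k}_i)^*$, so that $S=1+2ikF$. We usually omit the label $m$. The FBA for the DDI gives a symmetric tridiagonal matrix $P$, with $P_{0,0}=0$ and
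\begin{equation}
P_{l,l}=\frac{a_dD_{l,l}}{2l(l+1)},\qquad P_{l,l+2}=\frac{a_dD_{l,l+2}}{6(l+1)(l+2)}.
\end{equation}
In particular, $P_{1,1}=\lambda_ma_d$.

Let $F^0$ be the amplitude for $H_0$, and let $\psi_l$ be the scattering state of $H_0$ with incident wave $J_l=rj_l(kr)e_l$. Let $G(k)$ be the restriction of $(H_0-k^2-i0)^{-1}$ to the inner space. The two-potential formula \cite{Taylor} gives
\begin{equation}
F_{l,l'}=F^0_{l,l'}+\Delta_{l,l'},\qquad\Delta_{l,l'}=-(\psi_{l'},T\psi_l),\qquad T=U(1+GU)^{-1}.\label{two}
\end{equation}
The inverse exists outside a set of energies of measure zero. All dependence on $U$ is in $\Delta$, which we call the SRI-induced amplitude. We call $U$ nonresonant if $1+G(0)U$ is invertible.

\section{SRI-induced effects in all partial waves}

\subsection{Threshold law}

A pair incident in a high partial wave need not tunnel through its own centrifugal barrier. The DDI can first transfer it to the lowest wave at distances of order $1/k$, at the cost of one factor $a_dk$ for each step $l\to l-2$. As a result, all incident waves produce the same leading wave function at short range. Precisely, for $r\leq3$ we have (Appendix B)
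\begin{equation}
\psi_l=A_l\psi_\ell+O(k^{\ell+n+1}\Lambda),\qquad\psi_\ell=O(k^\ell),\label{psi}
\end{equation}
with
\begin{equation}
A_l=(2ia_dk)^n\,b_{n,0}\prod_{s=0}^{n-1}D_{\ell+2s,\ell+2s+2}.\label{A}
\end{equation}
The numbers $b_{s,j}$ vanish unless $0\leq j\leq\ell+s$. They are determined by $b_{0,j}=(\ell+j)!/[j!(\ell-j)!]$ and, for $s\geq1$,
\begin{equation}
b_{s,j}=\frac{(j+1)b_{s,j+1}+b_{s-1,j-1}}{(\ell+2s-j)(\ell+2s+j+1)},\qquad j=\ell+s,\dots,0.\label{rec}
\end{equation}
These numbers are rational and positive, and no factor $D$ in Eq.~(\ref{A}) vanishes. Hence $A_l\neq0$ whenever $a_d\neq0$. The first coefficients are $A_\ell=1$ and $A_{\ell+2}=ikP_{\ell,\ell+2}$.

Substituting Eq.~(\ref{psi}) into Eq.~(\ref{two}) gives our main result:
\begin{equation}
\Delta_{l,l'}=A_lA_{l'}\Delta_{\ell,\ell}+O\!\left(k^{2\ell+n+n'+1}\Lambda M\right),\qquad|\Delta_{\ell,\ell}|\leq Ck^{2\ell}M.\label{main}
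\end{equation}
The constants do not depend on $U$ or $N$. The quantity $M(k)\leq\|T\|$ is the smallest number for which $|(u,T\tilde u)|\leq M\|u\|\|\tilde u\|$ holds for all regular solutions of $H_0u=k^2u$ in $r<3$, with norms in $L^2(r<3)$. It is bounded as $k\to0$ for nonresonant $U$. Section V gives bounds on $M$ that need no such assumption.

The reference amplitude $F^0$ depends on $\rho$, but it cancels when two interactions with the same tail are compared. If both are nonresonant, their amplitudes differ by
\begin{equation}
\delta F_{l,l'}=-\delta v\,k^{2\ell}A_lA_{l'}+O\!\left(k^{\ell+(l+l')/2+1}\Lambda\right).\label{diff}
\end{equation}
Here $\delta v=(\phi,\delta T(0)\phi)$ is one constant for the whole sector, and $\phi=\lim_{k\to0}\psi_\ell/k^\ell$ (Appendix C). Since $\phi$ is nonzero in the inner region, $\delta v$ is in general nonzero. Thus the SRI enters $F_{l,l'}$ exactly at order $k^{\ell+(l+l')/2}$. Without the DDI this order is replaced by the Wigner value $k^{l+l'}$ \cite{Wigner}. The DWBA can reproduce the leading term only for $n+n'\leq1$.

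The same law governs losses. The inner wave function is $\Phi_l=(1+GU)^{-1}\psi_l$, and flux conservation gives the loss probability $\mathcal P_l=-4k\langle\Phi_l|{\rm Im}\,U|\Phi_l\rangle$. Suppose that $U$ is nonresonant, $a_d\neq0$ and $\lim_{k\to0}\mathcal P_\ell/k^{2\ell+1}\neq0$. Then Eq.~(\ref{psi}) yields
\begin{equation}
\mathcal P_l=|A_l|^2\mathcal P_\ell\,[1+O(k\Lambda)].\label{loss}
\end{equation}
Therefore $\mathcal P_l$ scales as $k^{l+\ell+1}$ instead of $k^{2l+1}$, and the leading ratios do not depend on the loss mechanism.

\subsection{Closed form for fermionic dipoles}

The SRI affects identical fermions most strongly in the sectors $m=0,\pm1$, where $\ell=1$. There Eq.~(\ref{rec}) can be solved explicitly (Appendix B). For every odd $l=2n+1$,
\begin{equation}
A_l=\frac{\sqrt{3(2l+1)}}{(n+1)!\,(2l+1)!!}\left(\frac{l+1}{2l}\right)^{|m|/2}(-2ia_dk)^n.\label{closed}
\end{equation}
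For example, the SRI enters $F_{3,3}$ at order $k^4$ instead of $k^6$, and $F_{5,5}$ at order $k^6$ instead of $k^{10}$. For $m=0$ the ratio of $f$-wave to $p$-wave loss is $(a_dk)^2/525$ at low energy.

\section{SRI-induced effects near a resonance}

\subsection{DDI of any strength}

Let $\ell\geq1$ and let $U$ be lossless. Suppose that for some $a_d$ and $U$ the sector has a nondegenerate zero-energy bound state $\Psi$. We take $\Psi$ real and normalized, including its closed-channel part. Its tail defines a constant $\gamma$:
\begin{equation}
\lim_{r\to\infty}r^\ell\Psi(r)=(2\ell-1)!!\,\gamma\,e_\ell.\label{tail}
\end{equation}
We assume $\gamma\neq0$. Then, for all $a_d$ and lossless $U$ in a neighborhood of this point and all sufficiently small $k$ (Appendix D),
\begin{align}
F&=P+t(k)\,(1+ikP)e_\ell e_\ell^T(1+ikP)+O\!\left(k+k^2\Lambda^2|t|\right),\label{res}\\
t(k)&=-\frac{k^{2\ell}}{\mathcal K(k^2)+ik^{2\ell+1}},\qquad
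\mathcal K(k^2)=\frac1{v_m}+\frac{k^2}{R_m}+\sum_{j=2}^{\ell+1}Q_jk^{2j}.\label{t}
\end{align}
The coefficients of $\mathcal K$ are real and bounded, and the first two are continuous in $a_d$ and $U$. At the resonance point,
\begin{equation}
\frac1{v_m}=0,\qquad R_m=\gamma^2,\qquad\delta\frac1{v_m}=-\frac{(\Psi,\delta H\,\Psi)}{\gamma^2},\label{par}
\end{equation}
where the last relation is the first variation with respect to $a_d$ and $U$.

The error in Eq.~(\ref{res}) is in operator norm over all waves of the sector, and it is uniform in the detuning. Since $|t|\leq1/k$, it is at most $O(k\Lambda^2)$. It therefore vanishes even at the peak, where the amplitude grows as $1/k$.

For a $p$-wave resonance, Eq.~(\ref{res}) becomes, with the same error,
\begin{equation}
F_{1,1}^{(m)}\simeq\lambda_ma_d-\frac{k^2(1+2ik\lambda_ma_d)}{1/v_m+k^2/R_m+Q_2k^4+ik^3},\qquad
F_{1,3}^{(m)}\simeq P_{1,3}(1+ikt).\label{pwave}
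\end{equation}
The first relation justifies, at any $a_d$, the product form used for weak dipoles in Ref.~\cite{AB}. The second shows that the leading $p$-$f$ amplitude vanishes at the peak, where $t=i/k$.

In higher waves the resonant term is $[A_lA_{l'}+O(k^{n+n'+1}\Lambda)]\,t$. A near-threshold resonance at $k^2\simeq-R_m/v_m>0$ thus has the partial widths
\begin{equation}
\Gamma_l\simeq2R_mk^{2\ell+1}|A_l|^2.
\end{equation}

\subsection{Weak DDI}

We now take a single-channel isotropic SRI with a fast-decaying or van der Waals tail. We tune it smoothly through a nondegenerate $p$-wave resonance, using $1/v$ as the parameter, and cut off the DDI at a small radius $c$. Let $u(r)$ be the resonant zero-energy solution at $a_d=0$, normalized by $u\to1/r$. Equation~(\ref{par}) and $D_{1,1}=4\lambda_m$ give (Appendix D)
\begin{equation}
\frac1{v_m}=\frac1v+\frac{\lambda_ma_d}{r_a^4}+O(a_d^2+v^{-2}),\qquad\frac1{r_a^4}=4\int_c^\infty\frac{u^2}{r^3}dr.\label{shift}
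\end{equation}
This is the familiar dipolar splitting of a resonance \cite{Ticknor}. Expanding $\lambda_ma_d-v_mk^2$ to first order in
\begin{equation}
x_m=\lambda_ma_dv/r_a^4
\end{equation}
recovers Eq.~(\ref{zj}).

As a check, consider the tail $-\beta_6^4/r^6$ with $c\to0$. In units of $\beta_6$, $u=4^{3/4}\Gamma(7/4)\sqrt r\,{\rm J}_{3/4}[1/(2r^2)]$, where ${\rm J}_\nu$ is the Bessel function. The integral $\int_0^\infty z^{-1/2}{\rm J}_{3/4}(z)^2dz=\sqrt2/\Gamma(3/4)^2$ \cite{DLMF} gives
\begin{equation}
r_a=18^{-1/4}\beta_6\approx0.4855\,\beta_6.
\end{equation}
The value fitted in Ref.~\cite{ZJ} is $0.4845\,\beta_6$.

The regime proposed in Ref.~\cite{ZJ} has $|x_m|\gg1$, where the expansion in $x_m$ fails. For instance, the parameters of their Fig.~3(a) give $x_0\approx-17$. For small $a_d$, large $|x_m|$ and $k\sim r_a^2/|v|$, we have $k=O(a_d/|x_m|)$, and Eqs.~(\ref{t}) and (\ref{shift}) give $t=O(a_d/x_m^2)$. Hence
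\begin{equation}
F_{1,1}^{(m)}=\lambda_ma_d\,[1+O(1/|x_m|)].
\end{equation}
The FBA is accurate in this regime because the DDI has moved the level away from threshold.

The large effect at threshold occurs instead near $x_m=-1$. When $1/v_m=0$ we have $F_{1,1}^{(m)}(0)=\lambda_ma_d-R_m$, and $R_m$ remains nonzero as $a_d\to0$. The amplitude $-vk^2$ of the SRI alone vanishes at $k=0$. So the qualitative conclusion of Zhang and Jie, that an SRI with a small amplitude can invalidate the FBA, holds here even at zero energy.

\section{SRI-induced effects in the zero-energy limit}

We now make no assumption about resonances. In Appendix E we show that $\|T\|=O(k^{-2})$ for every fixed lossless $U$, and that as $k\to0$
\begin{align}
F_{l,l'}^{(m)}&\to P_{l,l'}^{(m)}\qquad(l+l'\geq4),\label{z1}\\
F_{1,1}^{(m)}&\to\lambda_ma_d-\sum_i\gamma_i^2,\label{z2}\\
F_{0,2}^{(0)}&=P_{0,2}\left(1+ikF_{0,0}^{(0)}\right)+O(k^{1/2}\Lambda).\label{z3}
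\end{align}
The sum runs over an orthonormal basis of zero-energy bound states in the sector, with $\gamma_i$ defined by Eq.~(\ref{tail}). Together these relations cover every amplitude other than $F_{0,0}$.

In particular, no lossless SRI changes the zero-energy $d$-wave amplitude $F_{2,2}^{(m)}$. Nor does it change $F_{0,2}$ when the scattering length is finite. The nonzero shifts found in Ref.~\cite{ZJ} at a $d$-wave resonance arise from expanding in $a_d$ before taking $k\to0$. They are absent at any fixed $a_d$.

The energy below which Eq.~(\ref{z1}) sets in depends on $U$, which matters when the resonances are dense. A bound that is uniform in $U$ is also available. For every $y>0$ (Appendix E),
\begin{equation}
\left|\{E\in(0,1/9):M(\sqrt E)>y\}\right|\leq C/y,\label{weak}
\end{equation}
where $|\{\cdots\}|$ is the total length of the set. It follows that, for $l+l'\geq4$, $k<1/3$ and any $\epsilon>0$,
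\begin{equation}
\frac1{k^2}\left|\{E\in(0,k^2):|F_{l,l'}-P_{l,l'}|>\epsilon\}\right|\leq\frac{Ck\Lambda}{\epsilon}.\label{frac}
\end{equation}
The constants are independent of $U$ and $N$, and losses are allowed. For a given tail and radius $\rho$, the FBA for these amplitudes can fail only on a vanishing fraction of low energies, however many resonances are present.

\section{Conclusions and discussions}

We have found the leading dependence of every partial-wave amplitude on the SRI, for polarized dipoles of any strength. Within a sector, this dependence passes through the lowest wave, with the universal coefficients (\ref{A}) and (\ref{closed}). The same coefficients fix the ratios of loss probabilities and of partial widths. Equation~(\ref{res}) describes a resonance with a uniform error, and Eqs.~(\ref{z1})--(\ref{z3}) decide when the FBA is exact at threshold.

These are low-energy results, and we have not optimized the constants in the error terms. For a weak DDI, the range of $k$ in which the leading term of Eq.~(\ref{diff}) dominates can be small. The parameters $\delta v$, $v_m$, $R_m$ and $Q_j$ depend on the SRI and must be calculated or measured. Our model also assumes that the DDI is the only anisotropic interaction at large distance, and that closed channels are coupled only within a finite radius.

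\appendix

\section{Bounds for the Born series}

This appendix collects the estimates used below. We write $|u(r)|$ and $\|\cdot\|$ for the vector and operator norms over $l$, and $\Pi_L$ for the projector onto $l\geq L$. We set $\hat j_l(x)=xj_l(x)$, $\hat h_l(x)=ixh_l^{(1)}(x)$ and $\omega(r)=\min(kr,1)$.

The free Green's function $g_k$ is diagonal in $l$, with elements
\begin{equation}
g_{k,l}(r,r')=\frac{\hat j_l(kr_<)\hat h_l(kr_>)}{k}=\frac{rr'}2\int_{-1}^1\frac{e^{ikd}}{d}\mathcal L_l(\tau)d\tau.
\end{equation}
Here $d^2=r^2+r'^2-2rr'\tau$ and $\mathcal L_l$ is the Legendre polynomial. Since $|\mathcal L_l|\leq1$, for momenta in the closed upper half-plane we have
\begin{equation}
\|g_k\|\leq r_<,\qquad\|g_k-g_{k'}\|\leq|k-k'|rr'.\label{g1}
\end{equation}
For real $x$ \cite{DLMF},
\begin{equation}
|\hat h_l(x)|^2=\sum_{j=0}^l\frac{(2j)!\,(l+j)!}{4^j(j!)^2(l-j)!}x^{-2j}.
\end{equation}
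For $l\geq L$, the ratio of the coefficients for $l$ and $L$ is nondecreasing in $j$. Hence $|\hat h_l/\hat h_L|$ is nonincreasing in $x$. Writing $g_{k,l}(r,r')=g_{k,l}(r_<,r_<)\hat h_l(kr_>)/\hat h_l(kr_<)$, we obtain
\begin{equation}
\|g_k\Pi_L\|\leq r_<\left|\frac{\hat h_L(kr_>)}{\hat h_L(kr_<)}\right|\leq Cr_<\left[\frac{\omega(r_<)}{\omega(r_>)}\right]^L.\label{g2}
\end{equation}
For $kr_>\leq1$, the power series of the Bessel functions give, uniformly in $l$,
\begin{equation}
g_{k,l}=g_{0,l}[1+O(k^2r_>^2)]+ikrr'\delta_{l,0},\qquad g_{0,l}=\frac{r_<^{l+1}}{(2l+1)r_>^l}.\label{g3}
\end{equation}

Suppose that $|u|\leq r\omega^p$, with integers $p\geq0$ and $p+L\geq1$. We use Eq.~(\ref{g2}) and $\|V\|\leq Cr^{-3}$, and split the integral at $r'=r$. With $\ln_+x=\max(\ln x,0)$, this gives
\begin{equation}
|g_k\Pi_LVu|\leq C\omega^p(1+\ln_+kr)+Cr\omega^L\int_{\max(r,1)}^\infty\frac{\omega(r')^{p-L}}{r'^2}dr'.\label{step0}
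\end{equation}
Therefore
\begin{equation}
|g_k\Pi_LVu|\leq
\begin{cases}
Ckr\omega^{\min(p-1,L)},&p\neq L+1,\\
Ck\Lambda r\omega^L,&p=L+1.
\end{cases}\label{step}
\end{equation}
The first case does not use the cutoff at $r=1$, so it also holds for the full $V_d$.

Because $|\hat h_\ell|$ is nonincreasing, Eq.~(\ref{g2}) implies $\|g_k(r,r')\|\leq r|\hat h_\ell(kr')/\hat h_\ell(kr)|$ for all $r$ and $r'$. By Eq.~(\ref{rho}), $g_kV$ then has norm at most $1/3$ in the norm $\sup_r|\hat h_\ell(kr)u(r)|/r$. Thus the Born series for
\begin{equation}
\Omega=(1+g_kV)^{-1}
\end{equation}
converges, and $\Omega$ preserves the bound $O(r\omega^\ell)$ uniformly in $k$. It also preserves the bound $O(W)$, where
\begin{equation}
W=r\omega^\ell(\omega+k\Lambda).
\end{equation}
This follows from $\Omega=1-\Omega g_kV$ and the second case of Eq.~(\ref{step}).

The scattering states are $\psi_l=\Omega J_l$. At $k=0$ the same argument works with the weight $r^{\ell+1}$ and defines the real function
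\begin{equation}
\phi=(1+g_0V)^{-1}\phi^0,\qquad\phi^0=\frac{r^{\ell+1}e_\ell}{(2\ell+1)!!},\qquad|\phi-\phi^0|\leq\tfrac12|\phi^0|.
\end{equation}
By Eq.~(\ref{g1}), the series also converges with the weight $r$ for all ${\rm Im}\,k\geq0$. The open-channel resolvent of $H_0$ is therefore bounded on every ball, up to the real axis. Its spectrum is absolutely continuous and nonnegative. Local elliptic regularity shows that $G(k)$ is compact.

\section{Proof of the threshold law}

\subsection{Reduction to the lowest wave}

We prove Eq.~(\ref{psi}). The bound on $\psi_\ell$ follows from Appendix A, so let $n\geq1$. Define $u^{(0)}=J_l$ and $u^{(s)}=-g_kVu^{(s-1)}$. Then
\begin{equation}
\psi_l=\sum_{s<n}u^{(s)}+\Omega u^{(n)}.\label{split}
\end{equation}
Since $V$ is tridiagonal, $u^{(s)}$ contains only waves $\geq l-2s$. Repeated use of Eq.~(\ref{step}) with $p=L+2$ gives
\begin{equation}
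|u^{(s)}|\leq Ck^sr\omega^{l-2s},\qquad s\leq n.\label{iter}
\end{equation}
For $r\leq3$, the sum in Eq.~(\ref{split}) is thus $O(k^{\ell+n+1})$, and $\psi_l=O(k^{\ell+n})$. The same bounds hold for any normalized superposition of incident waves $\geq l$.

Consider now $u^{(n)}$. Equation~(\ref{step}) with $p=L=\ell+2$ shows that its components above $\ell$ are $O(k^nr\omega^{\ell+1})$. Its lowest component has the source $\sigma=-(Vu^{(n-1)})_\ell=O(k^{n-1}r^{-2}\omega^{\ell+2})$, and equals
\begin{equation}
\frac{\hat j_\ell(kr)}k\left[\tilde A-\int_0^r\hat h_\ell\,\sigma\,dr'\right]+\frac{\hat h_\ell(kr)}k\int_0^r\hat j_\ell\,\sigma\,dr',\qquad
\tilde A=\int_0^\infty\hat h_\ell\,\sigma\,dr'=O(k^n).
\end{equation}
For $kr\leq1$, the two terms with integrals up to $r$ are $O(k^nr\omega^{\ell+1})$. For $kr>1$, both $u^{(n)}$ and $\tilde AJ_\ell$ are $O(k^nr)$. Hence $u^{(n)}=\tilde AJ_\ell+O(k^nW)$, and
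\begin{equation}
\Omega u^{(n)}=\tilde A\psi_\ell+O(k^nW).
\end{equation}
For $r\leq3$ this error is $O(k^{\ell+n+1}\Lambda)$.

Only the path $l\to l-2\to\dots\to\ell$ contributes to $\tilde A$, so $V_{\rm sr}$ does not enter it. We may also extend the radial integrals to the origin. At step $s$, with $L=l-2s$, the added region $r'<1$ contributes at most
\begin{equation}
Cr\omega^L\int_0^1k^{s-1}\frac{\omega(r')^2}{r'^2}dr'=Ck^{s+1}r\omega^L.
\end{equation}
This is smaller than the bound (\ref{iter}) by a factor $k$, and the later steps preserve that factor. The same estimate applies to the final integral. After scaling to $x=kr$, we find $\tilde A=A_l+O(k^{n+1})$, with
\begin{equation}
A_l=(a_dk)^nI_n\prod_{s=0}^{n-1}D_{\ell+2s,\ell+2s+2},\qquad
I_n=\left(\hat h_\ell,\;x^{-3}g_{1,\ell+2}\,x^{-3}\cdots g_{1,l-2}\,x^{-3}\hat j_l\right).\label{In}
\end{equation}
The integral $I_n$ has $n$ factors $x^{-3}$ and converges absolutely by the bounds above. It remains to evaluate it.

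\subsection{Calculation of the coefficients}

We evaluate $I_n$ from the left. Put $\eta_0=\hat h_\ell$ and $\eta_s=g_{1,L}\,x^{-3}\eta_{s-1}$, where now $L=\ell+2s$. Then
\begin{equation}
\left[-\frac{d^2}{dx^2}+\frac{L(L+1)}{x^2}-1\right]\eta_s=\frac{\eta_{s-1}}{x^3},\label{ode}
\end{equation}
and $\eta_n/\hat h_l\to I_n$ as $x\to\infty$. We claim that
\begin{equation}
\eta_s=(-i)^\ell(-2i)^se^{ix}\sum_{j=0}^{\ell+s}b_{s,j}(-2ix)^{-j}.\label{eta}
\end{equation}
For $s=0$ this is the standard expression for $\hat h_\ell$. For $s\geq1$, inserting Eq.~(\ref{eta}) into Eq.~(\ref{ode}) and comparing the coefficients of $x^{-j-2}$ gives
\begin{equation}
(L-j)(L+j+1)b_{s,j}-(j+1)b_{s,j+1}=b_{s-1,j-1},\label{rec2}
\end{equation}
which is Eq.~(\ref{rec}). The Wronskian of the function (\ref{eta}) with $\hat j_L$ is $O(x^s)$ at the origin, and its Wronskian with $\hat h_L$ vanishes at infinity. Green's formula therefore identifies it with $g_{1,L}x^{-3}\eta_{s-1}$, and the claim follows by induction.

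Since $\hat h_l\to(-i)^\ell(-1)^ne^{ix}$, we obtain $I_n=(2i)^nb_{n,0}$. This proves Eqs.~(\ref{psi}) and (\ref{A}). In particular $I_1$ is imaginary, so Eq.~(\ref{In}) gives $I_1=i\int_0^\infty j_\ell j_{\ell+2}\,dx/x$ and $A_{\ell+2}=ikP_{\ell,\ell+2}$.

For $\ell=1$ the solution is
\begin{equation}
b_{s,j}=\frac{2^j}{6^s\,j!\,(s+1-j)!\,(2s+1-j)!}.
\end{equation}
It has the correct initial values $b_{0,0}=1$ and $b_{0,1}=2$. After division by $(2s+1-j)b_{s,j}$, Eq.~(\ref{rec2}) reduces to the identity $(2s+2+j)-2(s+1-j)=3j$. For $l=2n+1$ and $|m|\leq1$, Eq.~(\ref{D}) gives
\begin{equation}
\prod_{s=0}^{n-1}D_{2s+1,2s+3}=(-6)^n\frac{l!\sqrt{3(2l+1)}}{(2l+1)!!}\left(\frac{l+1}{2l}\right)^{|m|/2}.
\end{equation}
Combining the last two equations proves Eq.~(\ref{closed}).

\section{The reference problem at low energy}

\subsection{The lowest scattering state}

We show that, for $r\leq3$,
\begin{equation}
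\psi_\ell=k^\ell\left[(1+ik\alpha)\phi+O(k^2\Lambda)\right],\label{low}
\end{equation}
where $\alpha$ is real and $\alpha=P_{\ell,\ell}$ for $\ell\geq1$. In this subsection $V_d$ and $V_{\rm sr}$ are set to zero for $r<1$.

First, $\phi-\phi^0=-g_0V\phi$ is $O(r^\ell)$ at large $r$. For $\ell\geq1$ this follows directly from the form of $g_0$. For $\ell=0$ the direct estimate gives $O(\ln r)$, and a second iteration gives $O(1)$ because $V_d\phi^0$ is a pure $d$ wave. Consequently
\begin{equation}
\sigma\equiv V_{\rm sr}\phi^0+V(\phi-\phi^0)=O(r^{\ell-3}).
\end{equation}

Let $\Theta=1$ for $kr<1$ and $\Theta=0$ otherwise. The function $\tilde\psi=J_\ell+k^\ell\Theta(\phi-\phi^0)$ satisfies $(1+g_kV)\tilde\psi=J_\ell+X_1+X_2+X_3$, where
\begin{equation}
X_1=g_kV_dJ_\ell-k^\ell\Theta g_0V_d\phi^0,\qquad
X_2=g_kV_{\rm sr}(J_\ell-k^\ell\Theta\phi^0),\qquad
X_3=k^\ell(g_k\Theta-\Theta g_0)\sigma.
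\end{equation}
We claim that $X_1+X_2+X_3=-ik\alpha J_\ell+O(kW)$. Since $J_\ell-k^\ell\Theta\phi^0=O(r\omega^{\ell+2})$, Eq.~(\ref{g2}) gives $X_2=O(k^2\Lambda r\omega^\ell)$ for all $r$. For $kr\geq1$, Eqs.~(\ref{g2}) and (\ref{step}) bound $X_1$ and $X_3$ by $Ckr$, and $kJ_\ell$ obeys the same bound. It remains to consider $X_3$ and $X_1$ for $kr<1$.

In $X_3$ we use Eq.~(\ref{g3}). The regions $r'<r$, $r<r'<1/k$ and $r'>1/k$ contribute $O(kr\omega^{\ell+1})$, $O(k^2\Lambda r\omega^\ell)$ and $O(k^2r\omega^\ell)$, respectively. For $\ell=0$ the term $ikrr'$ adds $-ik\alpha J_0+O(kW)$, with $\alpha=-\int_1^\infty r\sigma_0\,dr$.

In $X_1$, Eqs.~(\ref{g2}) and (\ref{g3}) show that the region $r'<r$ and the whole $(\ell+2)$ component contribute $O(kr\omega^{\ell+1})$. With $r_1=\max(r,1)$, what remains is
\begin{equation}
-a_dD_{\ell,\ell}\left[kJ_\ell\int_{kr_1}^\infty\frac{\hat h_\ell\hat j_\ell}{x^3}dx-\frac{k^\ell\phi^0}{(2\ell+1)r_1}\right].\label{rem}
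\end{equation}
This vanishes for $\ell=0$. For $\ell\geq1$, the Bessel equation gives
\begin{equation}
2\ell(\ell+1)\int_x^\infty\frac{\hat h_\ell\hat j_\ell}{x'^3}dx'
=i-\hat h_\ell'\hat j_\ell'-\left[1-\frac{\ell(\ell+1)}{x^2}\right]\hat h_\ell\hat j_\ell
=i+\frac{2\ell(\ell+1)}{(2\ell+1)x}+O(x).
\end{equation}
Thus the expression (\ref{rem}) is $-ikP_{\ell,\ell}J_\ell+O(kW)$, and the claim is proved.

Applying $\Omega$ gives $\tilde\psi=(1-ik\alpha)\psi_\ell+O(kW)$. For $r\leq3$ we have $\tilde\psi=k^\ell\phi+O(k^{\ell+2})$, so Eq.~(\ref{low}) follows.

Let $J$ and $\psi$ be the matrices with columns $J_l$ and $\psi_l$. For $\ell\geq1$, we combine Eq.~(\ref{low}), Eq.~(\ref{psi}) for $n=1$, and the bound $\psi\Pi_{\ell+4}=O(k^{\ell+2})$ from Appendix B. In operator norm, for $r\leq3$,
\begin{equation}
\psi=k^\ell\left[\phi\,e_\ell^T(1+ikP)+O(k^2\Lambda)\right].\label{matrix}
\end{equation}

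\subsection{The reference amplitude}

We have $F^0=-\int JV\psi\,dr$, while $P=-\int_0^\infty JV_dJ\,dr$ with the full $V_d$. Hence
\begin{equation}
F^0-P=\int_0^1JV_dJ\,dr-\int_1^\infty JV_{\rm sr}J\,dr-\int_1^\infty JV(\psi-J)\,dr.
\end{equation}
For $\ell\geq1$ we have $\|J\|\leq r\omega^\ell$, and Eq.~(\ref{step0}) gives $\|\psi-J\|\leq C\omega^\ell(1+\ln_+kr)$. All three terms are then $O(k)$. For $\ell=0$ we use $\|\psi-J\|\leq C(1+\ln r)$ for $r>1$, together with $|J_l|\leq r\omega^2$ for $l\geq2$ and the symmetry of $F^0$. We obtain
\begin{equation}
\|F^0-P\|=O(k)\quad(\ell\geq1),\qquad
F^0_{l,l'}-P_{l,l'}=O(k\Lambda)\quad(\ell=0,\ l+l'>0),\qquad F^0_{0,0}=O(1).\label{F0}
\end{equation}

\subsection{The resolvent}

We show that, in operator norm on the inner space,
\begin{equation}
G(k)=\sum_{j=0}^{\ell+1}G_jk^{2j}+ik^{2\ell+1}\phi\phi^T+O(k^{2\ell+3}\Lambda^2),\label{G}
\end{equation}
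with real symmetric $G_j$. The closed-channel block $(1-k^2)^{-1}$ is analytic, so we need only consider the open channel. There ${\rm Im}\,G=k\psi\psi^\dagger$. Equation~(\ref{low}) and $\psi\Pi_{\ell+2}=O(k^{\ell+1})$ imply
\begin{equation}
{\rm Im}\,G=E^{\ell+1/2}\phi\phi^T+Y(E),\qquad Y(E)=O(E^{\ell+3/2}|\ln E|),\qquad E=k^2.
\end{equation}
By Eq.~(\ref{g1}), the norm of $(g_k-g_{k'})V$ with the weight $r$ is at most $\int\min(2,|k-k'|r)\,r\|V\|dr\leq C|k-k'|^{1/2}$. Therefore $Y$ is H\"older continuous in $E$ with exponent $1/4$.

We insert this into the spectral representation
\begin{equation}
G=\frac1\pi\int_0^\infty\frac{{\rm Im}\,G(\sqrt{E'})}{E'-E-i0}dE'.
\end{equation}
The range $E'>1/9$ gives a real analytic function of small $E$. In the range $E'<1/9$, the term $E'^{\ell+1/2}\phi\phi^T$ gives $ik^{2\ell+1}\phi\phi^T$ plus a real analytic function. For $Y$ we use
\begin{equation}
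\frac1{E'-E}=\sum_{j=0}^{\ell+1}\frac{E^j}{E'^{j+1}}+\frac{(E/E')^{\ell+2}}{E'-E}.
\end{equation}
The integrals from the sum converge. In the last term, the region $|E'-E|>E^{4\ell+8}$ contributes $O(E^{\ell+3/2}\ln^2E)$ by the bound on $Y$. The remaining interval contributes $O(\|Y(E)\|+E^{\ell+2})$ by H\"older continuity. This proves Eq.~(\ref{G}).

The same representation gives, for any real $f\neq0$ in the inner space,
\begin{equation}
(f,G_1f)=\|H_0^{-1}f\|^2>0\qquad\text{if }\ell\geq1\text{ or }(\phi,f)=0.\label{pos}
\end{equation}
All estimates in this appendix are uniform in $a_d$ under the condition (\ref{rho}). The Born series shows that $G_0$ and $\phi$ are analytic in $a_d$. For $\ell\geq1$, $G_1$ is the uniform limit of $(G-G_0)/k^2$ and is therefore continuous in $a_d$.

\section{The amplitude near a resonance}

Here we prove Eqs.~(\ref{res})--(\ref{par}) and (\ref{shift}). Let $\ell\geq1$. By Eq.~(\ref{pos}), the null vectors of $1+G_0U$ are exactly the inner parts of the zero-energy bound states. Such a state obeys $\Psi=H_0^{-1}f$ with $f=-U\Psi$.

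We first identify $\gamma$. The kernel of $H_0^{-1}$ is symmetric and equals $(1+g_0V)^{-1}g_0(\cdot,r)$. The function $r^\ell g_0(r',r)$ is bounded in norm by $r'^{\ell+1}$, and it tends to $(2\ell-1)!!\,\phi^0(r')e_\ell^T$ as $r\to\infty$. Dominated convergence in the Born series proves Eq.~(\ref{tail}), with
\begin{equation}
\gamma=(\phi,f).\label{gamma}
\end{equation}

Let $w$ be the inner part of $\Psi$ at the resonance point. We keep $w$ fixed and define $U'=U+ww^T$. At the resonance point $1+G_0U'$ is invertible. To see this, suppose that $(1+G_0U)u=-G_0w\,(w,u)$. Taking the product with $f$ and using $G_0f=w$ gives $0=(w,w)(w,u)$. Thus $u$ is a null vector of $1+G_0U$ orthogonal to $w$, and nondegeneracy gives $u=0$. Since $G_0$ is compact, the inverse exists. It is then uniformly bounded for nearby $a_d$ and $U$.

Let $F'$, $\psi'=(1+GU')^{-1}\psi$ and $G'=(1+GU')^{-1}G$ refer to $H_0+U'$. Removing the rank-one term gives the exact formula
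\begin{equation}
F_{l,l'}=F'_{l,l'}-\frac{(w,\psi'_l)(w,\psi'_{l'})}{(w,G'w)-1}.\label{rank}
\end{equation}
Here $F'=F^0+O(k^{2\ell})=P+O(k)$. Define $\zeta=(w,(1+G_0U')^{-1}\phi)$. Equations~(\ref{matrix}) and (\ref{G}) give
\begin{align}
w^T\psi'&=k^\ell\left[\zeta\,e_\ell^T(1+ikP)+O(k^2\Lambda)\right],\label{num}\\
(w,G'w)-1&=\zeta^2\left[\mathcal K(k^2)+ik^{2\ell+1}\right]+O(k^{2\ell+3}\Lambda^2).\label{den}
\end{align}
To obtain Eq.~(\ref{den}), first replace $G$ by the real polynomial in Eq.~(\ref{G}). The left side is then real analytic in $k^2$, and its Taylor polynomial of degree $\ell+1$ defines $\zeta^2\mathcal K$. The rest of $G$ enters through $\delta G'=(1+GU')^{-1}\delta G(1+U'G)^{-1}$. Terms of second order in $\delta G$ are $O(k^{4\ell+2})$ and lie within the error.

At the resonance point, $(H_0+U')\Psi=(w,w)w$. It follows that
\begin{equation}
(H_0+U')^{-1}w=\frac{\Psi}{(w,w)},\qquad(1+U'G_0)^{-1}w=\frac{f}{(w,w)}.
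\end{equation}
Hence $\zeta=\gamma/(w,w)\neq0$, and $\zeta$ stays away from zero nearby. Also $(w,G'w)=1$ at $k=0$. By Eq.~(\ref{pos}), the coefficient of $k^2$ in $(w,G'w)$ is $(f,G_1f)/(w,w)^2=1/(w,w)^2$. Its first variation at $k=0$ is $-(\Psi,\delta H\Psi)/(w,w)^2$. Dividing by $\zeta^2$ proves Eq.~(\ref{par}).

Since $\mathcal K$ is real, $|\mathcal K+ik^{2\ell+1}|\geq k^{2\ell+1}$. The relative error in Eq.~(\ref{den}) is therefore $O(k^2\Lambda^2)$ at every detuning. Inserting Eqs.~(\ref{num}) and (\ref{den}) into Eq.~(\ref{rank}) proves Eq.~(\ref{res}). Using Eq.~(\ref{psi}) in the numerator instead gives the resonant term for higher waves stated in Sec.~IV~A.

Finally, in the setting of Sec.~IV~B, $1/v_m$ is a smooth function of $1/v$ and $a_d$. At $a_d=0$ the tail is $O(r^{-6})$, so $F'_{1,1}=O(k^2)$. Equation~(\ref{rank}) then gives $v=v_m+O(1)$, or $1/v_m=1/v+O(v^{-2})$. The derivative with respect to $a_d$ follows from Eq.~(\ref{par}) with $\Psi=\gamma ue_1$. Taylor's theorem gives Eq.~(\ref{shift}).

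\section{Bounds for an arbitrary SRI}

\subsection{The zero-energy limit}

We invert $1+GU$ at threshold by the method of Jensen and Kato \cite{JK}. Their expansions require a faster decay than $r^{-3}$, so we use Eq.~(\ref{G}) as the input. For lossless $U$, let $\xi=|U|^{1/2}$ and take ${\rm sgn}\,0=1$. Then
\begin{equation}
T=\xi Z(k)^{-1}\xi,\qquad Z(k)={\rm sgn}\,U+\xi G(k)\xi.
\end{equation}
The operator $Z(0)$ is real and symmetric. It has a finite-dimensional kernel $\mathcal N$ and is invertible on the orthogonal complement. Moreover, $\xi$ is injective on $\mathcal N$. Let $Z_1$ be the compression of $\xi G_1\xi$ to $\mathcal N$.

For $\ell\geq1$, the Schur complement of $Z(k)$ on $\mathcal N$ is $k^2Z_1+o(k^2)$, and $Z_1>0$ by Eq.~(\ref{pos}). For $\ell=0$ it is
\begin{equation}
(ik+\beta k^2)zz^T+k^2Z_1+o(k^2),
\end{equation}
where $z$ is the projection of $\xi\phi$ onto $\mathcal N$ and $\beta$ is a constant. By Eq.~(\ref{pos}), $Z_1$ is positive on the vectors orthogonal to $z$. If $z\neq0$, eliminating its direction changes that block only by $O(k^3)$. In all cases, therefore, $\|T\|=O(k^{-2})$.

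For $\ell\geq1$, Eq.~(\ref{main}) gives $|\Delta_{l,l'}|\leq Ck^{2\ell+n+n'}M$, and the exponent is at least $3$ when $l+l'\geq4$. For $\ell=0$, the condition $l+l'\geq4$ means $n+n'\geq2$, and $\|S\|\leq1$ gives $|\Delta_{0,0}|\leq2/k$. Together with Eqs.~(\ref{main}) and (\ref{F0}), these facts show that for every $U$, with or without loss,
\begin{equation}
|F_{l,l'}-P_{l,l'}|\leq Ck\Lambda\,(1+k^2M),\qquad l+l'\geq4,\label{born}
\end{equation}
with $C$ independent of $U$ and $N$. Since $M\leq\|T\|$, this proves Eq.~(\ref{z1}).

For $\ell=1$, the Schur complement and Eq.~(\ref{pos}) give $k^2T\to\sum_if_if_i^T$, where $f_i=-U\Psi_i$ and the bound states $\Psi_i$ are orthonormal. Equations~(\ref{low}) and (\ref{gamma}) then prove Eq.~(\ref{z2}).

For $\ell=0$ we use the optical theorem ${\rm Im}\,T=-T^\dagger({\rm Im}\,G)T$. Since ${\rm Im}\,G=k\psi\psi^\dagger$ is real, it implies $k|(\psi_0,Tu)|^2\leq\|T\|\|u\|^2$. We take $u=\psi_2-A_2\psi_0=O(k^2\Lambda)$ and find $\Delta_{0,2}=ikP_{0,2}\Delta_{0,0}+O(k^{1/2}\Lambda)$. With Eq.~(\ref{F0}) this is Eq.~(\ref{z3}).

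\subsection{A bound independent of the SRI}

We remove the explicit dependence on $U$ with a cutoff, as in black-box scattering theory \cite{SZ}. Let $\chi(r)$ be smooth, with $\chi=1$ for $r\leq3/2$ and $\chi=0$ for $r\geq2$. For a regular solution of $H_0u=Eu$ in $r<3$, put $q_u=[H_0,\chi]u$. Then $Uu=(H-E)\chi u-q_u$. Inserting this into $T=U-U\mathcal RU$, where $\mathcal R=(H-E-i0)^{-1}$, gives
\begin{equation}
(u,T\tilde u)=(q_u,\chi\tilde u)-(q_u,\mathcal Rq_{\tilde u}).
\end{equation}
The function $q_u$ is supported in a shell where $V$ is smooth. Interior elliptic estimates therefore bound its Sobolev $H^2$ norm by $C\|u\|_{L^2(r<3)}$. Let $B$ be the inverse of $1-\nabla^2$ in the ball $r<3$ with Dirichlet boundary conditions, extended by zero. It is a Hilbert-Schmidt operator, and $q_u=B(1-\nabla^2)q_u$. Thus
\begin{equation}
M\leq C\left(1+\|B\mathcal RB\|_{\rm HS}\right),\label{MB}
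\end{equation}
where $C$ and $B$ do not depend on $U$ or $N$.

We now use the following result (Lemma 3.1 of Ref.~\cite{AENSS}). If $-H$ is maximally dissipative and $B$ is Hilbert-Schmidt, then $B\mathcal RB$ exists for almost every $E$, and
\begin{equation}
\left|\{E:\|B\mathcal RB\|_{\rm HS}>y\}\right|\leq\frac{C_W\|B\|_{\rm HS}^2}{y},
\end{equation}
with $C_W$ independent of $H$ and $B$. The hypothesis holds because $U$ is bounded and ${\rm Im}\,U\leq0$. Together with Eq.~(\ref{MB}), this proves Eq.~(\ref{weak}) for $y\geq2C$. For smaller $y$, Eq.~(\ref{weak}) holds because the energy interval is bounded.

To prove Eq.~(\ref{frac}), note that $k\Lambda$ increases with $k$ for $k<1/3$. Let $C$ be the constant in Eq.~(\ref{born}). If $\epsilon\leq2Ck\Lambda$, the claim holds because a fraction is at most one. Otherwise, Eq.~(\ref{born}) shows that a deviation larger than $\epsilon$ at an energy below $k^2$ requires $M>\epsilon/(2Ck^3\Lambda)$. Equation~(\ref{weak}) then gives Eq.~(\ref{frac}).

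\end{document}
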